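# A Horizon-Free Predictive Governor with a Nearly Maximal Region of Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the size of the optimization problem in linear Model Predictive Control (MPC) need not depend on how far ahead the controller has to look. For every stabilizable linear system with compact polyhedral constraints and every $\epsilon\in(0,1)$, we construct a controller based on a convex quadratic program (QP). It enforces the constraints at every sample and steers $1-\epsilon$ times the maximal control invariant set to any strictly admissible setpoint. Its cost is at most $1+\epsilon$ times the infinite-horizon optimum under $\epsilon$-tightened constraints. The size of the QP is bounded independently of the system matrices, and hence of the sampling period and of all time scales. The bound is polynomial in the state dimension if all but a fixed number of the poles of an associated linear quadratic regulator are well damped. We also prove that no polynomial bound holds for all systems. No polyhedral projection is required.

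## I. Introduction

A standard MPC controller attracts the states that can reach its terminal set within the prediction horizon [2]. As the horizon grows, this region of attraction (ROA) approaches the maximal control invariant set $\mathcal C$, outside of which no controller is safe [3], [4]. However, the horizon needed to come close to $\mathcal C$ depends on the plant. It grows without bound as the sampling becomes faster or the time scales spread apart.

The Feasibility Governor (FG) of Liao-McPherson, Skibik, Cunis, Kolmanovsky and Nicotra [1] keeps the horizon short and moves the reference instead. Its ROA is the union of the short-horizon ROAs of all admissible references, so it remains tied to the horizon. The FG also relies on a polyhedral projection, and [1] leaves open the construction of inner approximations that scale to large systems. A later variant avoids the projection by using only the terminal set [5].

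Several other approaches reduce the cost of looking far ahead. Implicit invariant sets [7], [8] avoid explicit polytopes, whose invariance is coNP-complete to verify [6]. Move blocking [9] and coarsened time grids [10], [11] remove decision variables. Extended command governors [12] and basis function methods [13] optimize over shift-invariant families of trajectories. To our knowledge, none of these is known to approximate $\mathcal C$ with a problem size that is uniform over plants.

In this paper, we prove that such a uniform size exists. The proposed *Stretched-Horizon Governor* (SG) has an ROA containing $(1-\epsilon)\mathcal C$ and nearly optimal cost. Its QP has at most
$$\gamma^2 n_c\,(\kappa n_y/\epsilon)^{O(d+1)}$$
variables and constraints. Here $n_y$ and $n_c$ count the constrained outputs and the inequalities on them, and $\kappa$ measures the conditioning of the constraints and the cost. The integer $\gamma\ge1$ is arbitrary, and $d$ counts the frequencies of those poles of a linear quadratic regulator (LQR) that fail a damping test with threshold $1/\gamma$. Taking $\gamma=1$ gives a bound in which the system matrices do not appear.

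The design borrows three known devices: Euler steps as a source of invariance [14], harmonic reference signals [15], and tubes [16]. The new contribution is the approximation theorem, which compresses any admissible trajectory of any plant into a bounded number of variables.

Section II states the objectives and Section III formulates the optimal control problem (OCP). Section IV presents the SG, whose properties are proven in Section V. Section VI gives two examples and Section VII concludes.

### A. Notation

The Euclidean and spectral norms are written $|\cdot|$, $|y|_Q^2=y^TQy$, and $\mathcal B$ is the closed unit ball. The torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carries the uniform probability measure, and $\mathbb T^0$ is a point. For a sequence $f=(f_k)_{k\ge0}$, $(Zf)_k=f_{k+1}$ and $\|f\|_p$ is the $\ell_p$ norm of $(|f_k|)$. The same symbol denotes induced norms. For a power series $G=\sum G_kz^k$, $\|G\|_1=\sum|G_k|$. Signals in proofs may be complex. We use the Riesz–Thorin inequality $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$ for operators between vector-valued $L_p$ spaces [18].

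## II. Problem Setting

The plant is
$$x_{k+1}=Ax_k+Bu_k,\qquad y_k=Cx_k+Du_k,\tag{1}$$
with $x_k\in\mathbb R^n$, $y_k\in\mathbb R^{n_y}$ and the constraint $y_k\in\mathcal Y$. Performance is measured with an output weight $Q$.

**Assumption 1.** $(A,B)$ is stabilizable and $[C\ D]$ has full column rank.

**Assumption 2.** $\mathcal Y$ is defined by $n_c$ linear inequalities, $\mathcal B\subseteq\mathcal Y\subseteq\kappa\mathcal B$, and $I\preceq Q\preceq\kappa^2I$.

**Remark 1.** Both assumptions are in force throughout. They cover, after scaling, every compact polyhedral state and input constraint with the origin in its interior, and every positive definite quadratic stage cost. For symmetric box constraints scaled to the unit cube and $Q=I$, we have $\kappa=\sqrt{n_y}$. An unconstrained variable can therefore be given an arbitrarily large bound.

Fix $\epsilon\in(0,1)$. As in [1], a reference $v$ parameterizes the equilibria $(\bar x_v,\bar u_v,\bar y_v)$, and $\mathcal V_\epsilon=\{v\mid\bar y_v\in(1-\epsilon)\mathcal Y\}$. Let $\mathcal C$ be the set of initial states from which some input keeps $y_k\in\mathcal Y$ for all $k$. Scaling $\mathcal Y$ scales $\mathcal C$ by the same factor. Define the possibly infinite benchmark
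$$J_\epsilon(x,v)=\inf\Big\{\sum_{k\ge0}|y_k-\bar y_v|_Q^2\ \Big|\ x_0=x,\ y_k\in(1-\epsilon)\mathcal Y\ \ \forall k\Big\}.\tag{2}$$

**Control Objectives:** For every $x_0\in(1-\epsilon)\mathcal C$ and every target $v\in\mathcal V_\epsilon$, we require:

- *Safety:* $y_k\in\mathcal Y$ for all $k$.
- *Asymptotic Stability:* $x_k\to\bar x_v$, and this equilibrium is stable.
- *Performance:* $\sum_k|y_k-\bar y_v|_Q^2\le(1+\epsilon)J_\epsilon(x_0,v)$.

## III. Control Strategy

Let $P\succ0$ and $K$ be the Riccati matrix and LQR gain for the cost $\sum|y_k|^2$, and let $\Lambda=D^TD+B^TPB\succ0$. The Riccati equation states that
$$|Ax+Bu|_P^2+|Cx+Du|^2=|x|_P^2+|u+Kx|_\Lambda^2 .\tag{3}$$
We use state coordinates in which $P=I$, and write $\bar A=A-BK$, $\bar C=C-DK$.

Order the eigenvalues $\lambda_i$ of $\bar A$ so that the time constants $\tau_i=1/(1-|\lambda_i|)$ satisfy $\tau_1\le\dots\le\tau_n$. Fix an integer $\gamma\ge1$, and call $\lambda_i$ *damped* if
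$$|1-\lambda_i|\le\gamma(1-|\lambda_i|).\tag{4}$$
Let $\omega=(\omega_1,\dots,\omega_d)$ list the distinct arguments in $(0,\pi]$ of the remaining eigenvalues. Then $d\le(n+1)/2$.

**Remark 2.** A pole $\lambda=e^{st_s}$ with damping ratio $-\mathrm{Re}\,s/|s|\ge1/\gamma$ satisfies (4) for every $t_s$, since $|1-\lambda|\le|s|\int_0^{t_s}e^{t\,\mathrm{Re}\,s}dt$. The test concerns closed-loop poles, so the plant itself may be unstable or oscillatory.

By (3), the first two block columns of
$$U=\begin{bmatrix}\bar A&B\Lambda^{-1/2}&B_s\\ \bar C&D\Lambda^{-1/2}&D_s\end{bmatrix}\tag{5}$$
are orthonormal. Choose $B_s,D_s$ so that $U$ is orthogonal. Predictions use a model with a fictitious input $\sigma$:
$$\xi^+=A\xi+B\mu+B_s\sigma,\qquad\eta=C\xi+D\mu+D_s\sigma .\tag{6}$$
This says that $U$ maps $(\xi,\Lambda^{1/2}(\mu+K\xi),\sigma)$ to $(\xi^+,\eta)$. Hence (6) is equivalent to
$$\xi=\bar A^T\xi^++\bar C^T\eta,\quad\sigma=B_s^T\xi^++D_s^T\eta,\quad\mu=-K\xi+\Lambda^{-1}(B^T\xi^++D^T\eta).\tag{7}$$

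A *schedule* consists of step lengths $h_0,\dots,h_{N-1}\ge1$ and an integer $L\ge1$. A *plan* is a list $w=(w_0,\dots,w_{N-1})$ of trigonometric polynomials on $\mathbb T^d$ of degree less than $L$ in each angle. When $d=0$, it is simply a list of vectors. With the convention $w_N=0$, define
$$(Tw)_j(\theta)=\big(1-h_j^{-1}\big)w_j(\theta+\omega)+h_j^{-1}w_{j+1}(\theta+\omega).\tag{8}$$
The operator $T$ maps plans to plans, and we also apply it to other bounded functions of $(j,\theta)$. It satisfies
$$|w_j(\theta)|\le b_j\ \ \forall j,\theta\quad\Longrightarrow\quad\sum_{l\ge0}T^l|w|\le\sum_jh_jb_j ,\tag{9}$$
because $\beta_j=\sum_{i\ge j}h_ib_i$ solves $\beta-T\beta=b$. Put
$$\langle w\rangle=w_0(0),\qquad\mathcal I(w)=\sum_{l\ge0}\langle T^lw\rangle .$$
Then $\mathcal I$ is integration against a finite positive measure. We write $\|w\|_p=\mathcal I(|w|^p)^{1/p}$ and $\|w\|_\infty=\sup|w_j(\theta)|$. The operator $T$ is nonexpansive for all of these.

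Let $\Theta$ be the uniform grid on $\mathbb T^d$ with $L'=\lceil8\pi\kappa dL/\epsilon\rceil$ points per angle, and let $\bar\sigma=\epsilon/(24n\sqrt{n_y})$. At time $k$, given $(\hat x,v)$, the OCP is the following problem over real plans $\xi,\mu,\sigma,\eta$:
$$\begin{aligned}\min\quad&\mathcal I\big(|\eta|_Q^2+4\kappa^2\epsilon^{-1}|\sigma|^2\big)\\ \text{s.t.}\quad&\langle\xi\rangle=\hat x-\bar x_v,\\&T\xi=A\xi+B\mu+B_s\sigma,\quad\eta=C\xi+D\mu+D_s\sigma,\\&\bar y_v+\eta_j(\theta)\in(1-\epsilon/2)\mathcal Y,\quad-\bar\sigma\le\sigma_j(\theta)\le\bar\sigma,\quad j<N,\ \theta\in\Theta-k\omega .\end{aligned}\tag{10}$$
The bounds on $\sigma$ are componentwise. Problem (10) is a convex QP with nonnegative cost, so it has a minimizer whenever it is feasible.

**Remark 3.** For $d=0$, (10) is an ordinary sparse MPC problem with stage weights $h_j$, terminal condition $\xi_N=0$, and stretched dynamics
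$$\xi_{j+1}=\xi_j+h_j(A\xi_j+B\mu_j+B_s\sigma_j-\xi_j).\tag{11}$$

## IV. The Stretched-Horizon Governor

### A. Governor Design

The SG has an internal state $e_k$ with $e_0=0$, and uses $\hat x_k=x_k+e_k$. Given the target $v_k^\star\in\mathcal V_\epsilon$, it sets $v_k=v_k^\star$ if (10) is feasible for $(\hat x_k,v_k^\star)$, and $v_k=v_{k-1}$ otherwise. It then takes any minimizer for $(\hat x_k,v_k)$ and applies
$$u_k=\bar u_{v_k}+\langle\mu\rangle+Ke_k,\qquad e_{k+1}=\bar Ae_k+B_s\langle\sigma\rangle .\tag{12}$$
We denote the optimal value by $V_k$, and by $\mathcal D(v)$ the set of $\hat x$ for which (10) is feasible at $k=0$.

### B. Properties

Safety and convergence hold for every schedule, however coarse (Theorem 1). The schedule determines only how large $\mathcal D(v)$ is and how well the loop performs. With the schedules below, $\mathcal D(v)$ contains $(1-\epsilon)\mathcal C$ and all control objectives are met (Theorems 2–4). In particular, $\mathcal D(v)$ contains $1-\epsilon$ times the ROA of the FG for every horizon and terminal set.

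**Remark 4.** Unlike the FG, the SG computes the input itself. This is unavoidable, since outside the ROA of the FG no admissible reference makes the short-horizon problem feasible. An existing MPC controller that is feasible near $\bar x_v$ can take over after finitely many steps. This preserves safety and the ROA, though not necessarily the cost bound.

### C. Implementation

Given a tolerance $\delta\in(0,1]$, we use one of two schedules.

1) *Geometric schedule* (for $d=0$):
$$M=\lceil128\gamma^2/\delta^2\rceil,\qquad h_j=(1+1/M)^j,\qquad N=1+\lceil M\log_2(2\tau_n/\delta)\rceil .$$

2) *Adapted schedule* (for every plant):
$$q=\lceil13n/\delta\rceil,\quad L=q^2,\quad\alpha=\gamma q^{2d+1},\quad M=q^3\alpha^2,\quad N=nM .$$
The stages form $n$ consecutive blocks of $M$ stages, with $h_j=\lceil q\tau_m/M\rceil$ in block $m$.

The offline work consists of one Riccati equation and linear algebra. In particular, $\mathcal I(w)=\langle(I-T)^{-1}w\rangle$, and $T$ is bidiagonal on each harmonic.

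## V. Theoretical Analysis

Call $G_0+zH(I-zF)^{-1}J$ *contractive of order* $n'\le n$ if $\left[\begin{smallmatrix}F&J\\H&G_0\end{smallmatrix}\right]$ has norm at most one and $F$ is an $n'\times n'$ upper triangular matrix with diagonal entries among the $\lambda_i$. Part (a) of the next lemma is a form of the peak gain bound in [17].

**Lemma 1.** *For a contractive function of order $n'$:*

*(a) Its $\|\cdot\|_1$ norm is at most $2n'+1$.*

*(b) Let $\lambda=F_{ii}$ and $c=\sqrt{1-|\lambda|^2}$. Column $i$ of $H(I-zF)^{-1}$ equals $c\,a_i(z)/(1-\lambda z)$, and row $i$ of $(I-zF)^{-1}J$ equals $c\,b_i(z)/(1-\lambda z)$, where $a_i,b_i$ are contractive of order less than $n'$. In particular, $\|a_i\|_1,\|b_i\|_1\le2n$.*

*Proof.* The proof is given in Appendix A. ∎

Define
$$X(z)=(I-z\bar A^T)^{-1}\bar C^T,\qquad G_s(z)=D_s^T+zB_s^TX(z).\tag{13}$$
The realization of $G_s$ is a submatrix of $U^T$. Thus $G_s$ is contractive in an orthonormal basis that triangularizes $\bar A^T$, and $\|G_s\|_1\le3n$.

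### A. Safety and Recursive Feasibility

**Theorem 1 (Safety and Convergence).** *Take any schedule, any targets $v_k^\star\in\mathcal V_\epsilon$, and $x_0\in\mathcal D(v_0^\star)$. Then the SG is well defined and $y_k\in\mathcal Y$ for all $k$. If $v_k=v$ for all large $k$, then $(x_k,e_k)\to(\bar x_v,0)$. If $v_k=v$ for all $k$, then $\sum_k|y_k-\bar y_v|_Q^2\le(1+\epsilon/4)V_0$.*

*Proof.* Consider the minimizer at time $k$ and write $v=v_k$. Substituting (12) into (1) gives
$$\hat x_{k+1}-\bar x_v=\langle T\xi\rangle,\qquad y_k=\bar y_v+\langle\eta\rangle-\tilde y_k,\qquad\tilde y_k=\bar Ce_k+D_s\langle\sigma\rangle .\tag{14}$$
Apply $T$ to all four plans. The dynamics in (10) are preserved. By (8), each new value on $\Theta-(k+1)\omega$ is a convex combination of old values on $\Theta-k\omega$ and of zero, which is admissible. Hence (10) is feasible for $(\hat x_{k+1},v)$ at time $k+1$.

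If $d\ge1$, the point $\theta=0$ is within $\pi/L'$ of a grid point $\theta'$ in each angle. Bernstein's inequality gives, for any plan $w$,
$$|w_0(0)-w_0(\theta')|\le\frac{\pi dL}{L'}\sup|w_0|\le\frac{\epsilon}{8\kappa}\sup|w_0| .$$
The same estimate at other points shows that $\sup|w_0|$ is at most twice its maximum over the grid. Therefore
$$\bar y_v+\langle\eta\rangle\in(1-\tfrac\epsilon2)\mathcal Y+\tfrac\epsilon4\mathcal B,\qquad|\langle\sigma\rangle|\le\frac{\epsilon}{12n}.$$
For $d=0$ these bounds are immediate. The impulse response from $\langle\sigma\rangle$ to $\tilde y$ consists of the transposed coefficients of $G_s$. Thus $|\tilde y_k|\le\epsilon/4$, and $y_k\in\mathcal Y$ follows from $\mathcal B\subseteq\mathcal Y$.

By convexity of the stage cost, the shifted plan shows that, whenever $v_{k+1}=v_k$,
$$V_{k+1}\le V_k-|\langle\eta\rangle|_Q^2-4\kappa^2\epsilon^{-1}|\langle\sigma\rangle|^2 .\tag{15}$$
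If $v_k$ is eventually constant, then $\langle\eta\rangle$ and $\langle\sigma\rangle$ tend to zero. So do $e_k$ and $y_k-\bar y_v$, and Assumption 1 gives $x_k\to\bar x_v$.

Finally, orthogonality of $U$ gives
$$|e_{k+1}|^2+|\tilde y_k|^2=|e_k|^2+|\langle\sigma\rangle|^2 .\tag{16}$$
By Young's inequality, $|y_k-\bar y_v|_Q^2\le(1+\epsilon/4)(|\langle\eta\rangle|_Q^2+4\kappa^2\epsilon^{-1}|\tilde y_k|^2)$. Summing and using (15) and (16) proves the cost bound. ∎

### B. Compressing Trajectories into Plans

To show that $\mathcal D(v)$ is large, we average an admissible trajectory into a plan. Averaging preserves convex constraints, so the difficulty is to preserve the dynamics.

An *averaging operator* $S$ maps bounded sequences to plans by $(Sf)_j(\theta)=\sum_kS_{jk}(\theta)f_k$, where $S_{jk}\ge0$ and $\sum_kS_{jk}\le1$. For a power series $G$, write
$$[G]=G(T)S-SG(Z),$$
so that $[z]=TS-SZ$. For any matrix $F$ with spectral radius less than one,
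$$[z(I-zF)^{-1}]=(I-FT)^{-1}\,[z]\,(I-FZ)^{-1}.\tag{17}$$
To verify this, multiply by $I-FT$ on the left and $I-FZ$ on the right.

Let $r_i(z)=(1-|\lambda_i|)/(1-\lambda_iz)$, so that $\|r_i\|_1=1$. A schedule has *defect at most $\delta$* if some averaging operator satisfies, for all $i$ and all bounded scalar sequences $g$:

- **(D1)** $\|[zr_i]g\|_\infty\le\delta\|g\|_\infty$.
- **(D2)** $|\langle Sf\rangle-f_0|\le\delta\|g\|_\infty$, where $f=r_i(Z)g$.
- **(D3)** $\|S\|_1\le1+\delta$.

By (17), $[zr_i]=(I-\lambda_iT)^{-1}[z]\,r_i(Z)$. We first treat damped plants, using a discrete analogue of the Durrmeyer operators of approximation theory.

**Lemma 2.** *If $d=0$, the geometric schedule has defect at most $\delta$.*

*Proof.* Let
$$s_j(z)=\prod_{l=1}^j\frac{z}{h_l-(h_l-1)z},\qquad(Sf)_j=(s_j(Z)f)_0 .$$
The series $s_j$ generates a sum of independent geometric variables with means $h_1,\dots,h_j$. Since $s_0=1$, (D2) holds with zero error.

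Put $p_j=(h_j-1)(z-1)s_j$. Then $s_{j+1}=zs_j+p_{j+1}$, or equivalently $h_{j+1}(1-z)s_{j+1}=zs_j-zs_{j+1}$. Hence $\sum_{j<N}h_js_j=(1-zs_{N-1})/(1-z)$. Its coefficients lie in $[0,1]$, which proves (D3).

For $j<N-1$, the series representing $h_j([z]f)_j$ is
$$s_{j+1}-s_j-h_j(z-1)s_j=p_{j+1}-p_j .$$
For $j=N-1$ it is $-p_j-zs_j$. Thus $[z]=(T-I)E-E'$, where $(Ef)_j=(p_j(Z)f)_0$ and $\|E'\|_\infty\le1/h_{N-1}$.

A sum of independent geometric variables is log-concave, and a log-concave distribution on $\mathbb Z$ has largest atom at most $\mathrm{Var}^{-1/2}$ [19, Cor. 4.3 and Thm. 1.1]. Here
$$\mathrm{Var}=\sum_{l\le j}h_l(h_l-1)\ge\tfrac M2(h_j-1)^2,$$
because $(h_l-1)^2-(h_{l-1}-1)^2\le2h_l(h_l-1)/M$. By unimodality, $\|(z-1)s_j\|_1$ is twice the largest atom. Therefore $\|E\|_\infty\le\sqrt{8/M}$.

By (4), the series $(z-1)/(1-\lambda_iz)=-1+(1-\lambda_i)z/(1-\lambda_iz)$ has norm at most $2\gamma$. Hence
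$$\|[zr_i]\|_\infty\le2\gamma\sqrt{8/M}+\tau_n/h_{N-1}\le\delta .\qquad∎$$

The next lemma removes both the damping hypothesis and the dependence on $\tau_n$. Plain time averaging destroys oscillations, so we average only over times that share nearly the same phase $k\omega$. The gaps between such times can be arbitrarily long and depend on resonances among the $\omega_a$. Kac's lemma bounds their mean regardless of $\omega$.

**Lemma 3.** *For every plant, the adapted schedule has defect at most $\delta$.*

*Proof.* **Step 1: lifting to the torus.** Let $\Omega=[-1/q,1/q]^d\subseteq\mathbb T^d$. Let $\Phi$ be the product of $d$ Fejér kernels $\sin^2(Lt/2)/(L\sin^2(t/2))$. Then $0\le\Phi\le L^d$ and $\int\Phi=1$. Each factor is at most $\pi^2/(Lt^2)$ on $[-\pi,\pi]$, so the mass of $\Phi$ outside $\Omega$ is at most $\pi d/q$. Define
$$k(s,\vartheta)=\min\{k\ge s\mid k\omega-\vartheta\in\Omega\},\qquad(\mathcal Lf)(s,\theta)=\int\Phi(\theta-\vartheta)f_{k(s,\vartheta)}\,d\vartheta ,$$
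with $\min\emptyset=\infty$ and $f_\infty=0$. On functions of $(s,\theta)$, let $Z$ advance $s$ by one and let $R$ advance $\theta$ by $\omega$. Since $k(s+1,\vartheta+\omega)=k(s,\vartheta)+1$, we have $\mathcal LZ=RZ\mathcal L$.

**Step 2: averaging in time.** Put
$$W_m=\lceil\tau_m/\alpha\rceil,\qquad\mathcal A_m=\Big(\frac1{W_m}\sum_{l=0}^{W_m-1}Z^l\Big)^2,\qquad\mathcal A_{n+1}=0,\qquad t_j=\sum_{l<j}h_l .$$
For $j=(m-1)M+a$ with $0\le a<M$, set
$$\mathcal A^{(j)}=\Big(1-\frac aM\Big)\mathcal A_m+\frac aM\mathcal A_{m+1},\qquad(\mathcal W\varphi)_j(\theta)=(\mathcal A^{(j)}\varphi)(t_j,\theta).$$
Then $S=\mathcal W\mathcal L$ is an averaging operator.

Write $T=RT_0$, where $T_0$ is (8) without the rotation. Since $R$ commutes with $T_0$, $\mathcal W$ and $Z$, we have $[z]=R(T_0\mathcal W-\mathcal WZ)\mathcal L$. For every $j$ in block $m$, including the last one,
$$h_j(T_0\mathcal W\varphi-\mathcal WZ\varphi)_j=E_j'+E_j'',\tag{18}$$
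where
$$E_j'=\big((Z^{h_j}-I-h_j(Z-I))\mathcal A^{(j)}\varphi\big)(t_j,\cdot),\qquad E_j''=\tfrac1M\big((\mathcal A_{m+1}-\mathcal A_m)\varphi\big)(t_{j+1},\cdot).$$
The polynomial $z^h-1-h(z-1)$ is $(z-1)^2$ times a polynomial of norm $h(h-1)/2$. Moreover, $\|(Z-I)^2\mathcal A^{(j)}\|_\infty\le4/W_m^2$ and $h_j(h_j-1)\le2(q\tau_m/M)^2$. Thus
$$|E_j'|\le\frac{4q^2\alpha^2}{M^2}\|\varphi\|_\infty=\frac4{qM}\|\varphi\|_\infty .\tag{19}$$

**Step 3: a lifted mode varies slowly.** Fix $i$ and let $f=r_i(Z)g$ with $\|g\|_\infty\le1$. Then $\|f\|_\infty\le1$ and $f_k=\lambda_if_{k+1}+g_k/\tau_i$.

If $\lambda_i$ is damped, let $\chi=1$. Otherwise choose a character $\chi(\theta)=e^{\pm\mathrm i\theta_a}$ with $\chi(\omega)=\lambda_i/|\lambda_i|$. In both cases $|\chi(\omega)-\lambda_i|\le\gamma/\tau_i$. Hence $\tilde f_k=\chi(k\omega)f_k$ satisfies $|\tilde f_{k+1}-\tilde f_k|\le2\gamma/\tau_i$.

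Define $\tilde{\mathcal L}$ by inserting the factor $\chi(k(s,\vartheta)\omega-\vartheta)$ into the integral for $\mathcal L$. This factor is within $1/q$ of one and is invariant under $(s,\vartheta)\mapsto(s+1,\vartheta+\omega)$. Therefore
$$\|\tilde{\mathcal L}-\mathcal L\|_\infty\le1/q,\qquad\tilde{\mathcal L}Z=RZ\tilde{\mathcal L}.$$
The function $\varphi=\tilde{\mathcal L}f$ is bounded by one and equals $\int\Phi(\theta-\vartheta)\chi(-\vartheta)\tilde f_{k(s,\vartheta)}d\vartheta$.

The indices $k(s+1,\vartheta)$ and $k(s,\vartheta)$ differ only if $s\omega-\vartheta\in\Omega$. In that case their difference is the first return time of $s\omega-\vartheta$ to $\Omega$ under rotation by $\omega$. Kac's lemma [20] states that, for a measure-preserving bijection of a probability space, the first return time to a set has integral at most one over that set. This inequality does not require ergodicity. Since $\Phi\le L^d$,
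$$|\varphi(s+1,\theta)-\varphi(s,\theta)|\le2\gamma L^d/\tau_i .$$
For $m\le i$, the operator $\mathcal A_m$ averages shifts in $[0,2\tau_i/\alpha]$, and $4\gamma L^d/\alpha=4/q$. With $\mathcal A_0=I$, it follows that
$$\|\mathcal A_m\varphi-\mathcal A_{m'}\varphi\|_\infty\le4/q\qquad(0\le m,m'\le i).\tag{20}$$

**Step 4: proof of (D1).** Replacing $S$ by $\mathcal W\tilde{\mathcal L}$ changes $[zr_i]g$ by at most $2/q$. After this replacement it equals $(I-\lambda_iT)^{-1}R(T_0\mathcal W-\mathcal WZ)\varphi$. We split (18) into three parts.

- The terms $E_j'$ contribute at most $4n/q$, by (9) and (19).
- The terms $E_j''$ in blocks $m<i$ contribute at most $4n/q$, by (9) and (20).
- In blocks $m\ge i$, we have $|E_j''|/h_j\le2/(Mh_j)\le2/(q\tau_i)$. Since $\|(I-\lambda_iT)^{-1}\|_\infty\le\tau_i$, these terms contribute at most $2/q$.

The total is at most $12n/q\le\delta$.

**Step 5: proof of (D2).** We have $\langle Sf\rangle=(\mathcal A_1\mathcal Lf)(0,0)$. By (20) and $\|\tilde{\mathcal L}-\mathcal L\|_\infty\le1/q$, this is within $6/q$ of $(\mathcal Lf)(0,0)$. Since $k(0,\vartheta)=0$ on $\Omega$, the latter is within $2\pi d/q$ of $f_0$. The total is at most $13n/q\le\delta$.

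**Step 6: proof of (D3).** As $S$ is positive, it suffices to consider a summable $g\ge0$. Now let $f_k=\sum_{l\ge k}g_l$, so that $Sg=(I-T)Sf+[z]f$. The function $\mathcal Lf$ takes values in $[0,f_0]$ and is nonincreasing in $s$. The shifts averaged by $\mathcal A_m$ increase stochastically with $m$, and $\mathcal A_{n+1}=0$. Hence $E_j''\le0$ when (18) is applied to $\mathcal Lf$. By (9) and (19),
$$\mathcal I(Sg)=\langle Sf\rangle+\mathcal I([z]f)\le(1+4n/q)f_0\le(1+\delta)\|g\|_1 .\qquad∎$$

The defect involves one pole at a time. The next lemma passes to the full system with only a polynomial loss, even when poles are repeated or eigenvectors are ill-conditioned.

**Lemma 4.** *If $S$ satisfies (D1) and $G$ is contractive, then $\|[G]\|_\infty\le8n^3\delta$.*

*Proof.* By (17), $[G]=H(I-FT)^{-1}[z](I-FZ)^{-1}J$. Expanding over the state coordinates and using Lemma 1(b) gives
$$[G]=\sum_i(1+|\lambda_i|)\,a_i(T)\,[zr_i]\,b_i(Z),$$
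where the sum runs over the diagonal entries of $F$. Each of the at most $n$ terms has norm at most $2(2n)^2\delta$. ∎

### C. Region of Attraction, Performance and Stability

Define
$$\delta_0=\frac{\epsilon}{768\,\kappa\,n^5\sqrt{n_y}} .$$

**Lemma 5.** *Let the schedule have defect at most $\delta\le\delta_0$, and let $v\in\mathcal V_\epsilon$. Suppose a trajectory of (1) starts at $x$ and has outputs $\bar y_v+f_l\in(1-3\epsilon/4)\mathcal Y$ for all $l$. Then (10) has a feasible point for $(x,v)$ that is linear in $f$ and independent of $k$. If $\delta\le\delta_0^2$, its cost is at most $(1+\epsilon/2)\sum_l|f_l|_Q^2$.*

*Proof.* **Step 1: the dynamics.** By (7) with $\sigma=0$, a bounded trajectory of (1) with output $g$ has state $X(Z)g$ and satisfies $G_s(Z)g=0$. By Assumption 1 this applies to $f$, whose initial state is $x-\bar x_v$. It also applies to the LQR response $\mathcal Oe=(\bar C\bar A^le)_{l\ge0}$, whose initial state is $e$.

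Conversely, by (7), any plan $\eta$ extends to a solution of the dynamics in (10) with $\xi=X(T)\eta$ and $\sigma=G_s(T)\eta$.

**Step 2: the error in the initial state.** For a bounded sequence $g$, put
$$\Delta g=\langle X(T)Sg\rangle-(X(Z)g)_0,\qquad\mathcal H=\mathcal O\Delta .$$
These operators are real. To bound them, use an orthonormal basis in which $\bar A^T$ is upper triangular with diagonal $\lambda_1,\dots,\lambda_n$, and let $c_i=\sqrt{1-|\lambda_i|^2}$. By Lemma 1(b), row $i$ of $X$ is $X_i=c_ib_i/(1-\lambda_iz)$. Its coefficients therefore satisfy
$$|X_{il}|\le2nc_i,\qquad\sum_l|X_{il}|\le2nc_i\tau_i .\tag{21}$$
Moreover, $(\mathcal Hg)_l=\sum_iX_{il}^*\,(\Delta g)_i$.

We have $c_iX_i=(1+|\lambda_i|)r_ib_i$, and
$$[r_ib_i]=r_i(T)[b_i]+\lambda_i[zr_i]\,b_i(Z).$$
Also, with $g'=r_i(Z)b_i(Z)g$,
$$c_i(\Delta g)_i=(1+|\lambda_i|)\big(\langle[r_ib_i]g\rangle+\langle Sg'\rangle-g_0'\big).$$
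Lemma 4, (D1) and (D2) now give
$$c_i|(\Delta g)_i|\le2(8n^3+2n+2n)\delta\|g\|_\infty\le24n^3\delta\|g\|_\infty .$$
On the other hand, (21) and (D3) give $|(\Delta g)_i|\le2nc_i(\|Sg\|_1+\|g\|_1)\le6nc_i\|g\|_1$. Using (21) again, together with $c_i^2\tau_i\le2$, we obtain
$$\|\mathcal H\|_\infty\le48n^5\delta\le\frac\epsilon{16\kappa},\qquad\|\mathcal H\|_1\le24n^3 .\tag{22}$$

**Step 3: the feasible point.** Let $f'=(I+\mathcal H)^{-1}f$ and $\eta=Sf'$, and extend $\eta$ as in Step 1. Since $f=f'+\mathcal O\Delta f'$,
$$x-\bar x_v=(X(Z)f)_0=(X(Z)f')_0+\Delta f'=\langle\xi\rangle .$$
The same relation gives $G_s(Z)f'=0$, so $\sigma=[G_s]f'$.

Since $\|f\|_\infty\le2\kappa$, (22) yields $\|f'\|_\infty\le4\kappa$ and $\|f'-f\|_\infty\le\epsilon/4$. By Lemma 4, $\|\sigma\|_\infty\le32\kappa n^3\delta\le\bar\sigma$. Each value of $\bar y_v+Sf$ is an average of $\bar y_v$ and the points $\bar y_v+f_l$, so it lies in $(1-3\epsilon/4)\mathcal Y$. Hence $\bar y_v+\eta_j(\theta)\in(1-\epsilon/2)\mathcal Y$ for all $j$ and $\theta$.

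**Step 4: the cost.** Suppose $\delta\le\delta_0^2$ and $\|f\|_2<\infty$. By (22) and Riesz–Thorin, $\|\mathcal H\|_2^2\le1152n^8\delta\le(\epsilon/16\kappa)^2$. Thus $\|f'-f\|_2\le\frac{\epsilon}{8\kappa}\|f\|_2$, and
$$\|Q^{1/2}f'\|_2\le(1+\epsilon/8)\|Q^{1/2}f\|_2 .$$
Next, $\|[G_s]\|_1\le2\|G_s\|_1\|S\|_1\le12n$. Lemma 4 and Riesz–Thorin then give $\|\sigma\|_2^2\le96n^4\delta\|f'\|_2^2$. By Jensen's inequality, $|\eta|_Q^2\le S(|f'|_Q^2)$. With (D3), the cost is at most
$$\Big(1+\delta+\frac{384\kappa^2n^4\delta}\epsilon\Big)\|Q^{1/2}f'\|_2^2\le\Big(1+\frac\epsilon8\Big)^3\|Q^{1/2}f\|_2^2\le\Big(1+\frac\epsilon2\Big)\|Q^{1/2}f\|_2^2 .\qquad∎$$

**Theorem 2 (Region of Attraction and Performance).** *If the schedule has defect at most $\delta_0$, then for every $v\in\mathcal V_\epsilon$,*
$$(1-\epsilon)\mathcal C\subseteq(1-3\epsilon/4)\mathcal C\subseteq\mathcal D(v)\subseteq\mathcal C .$$
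*If the defect is at most $\delta_0^2$, the target is constantly $v$, and $x_0\in(1-\epsilon)\mathcal C$, then the closed loop satisfies*
$$\sum_{k\ge0}|y_k-\bar y_v|_Q^2\le(1+\epsilon)J_\epsilon(x_0,v).$$

*Proof.* The middle inclusion is Lemma 5, and the last is Theorem 1. Taking the infimum over trajectories in Lemma 5 gives $V_0\le(1+\epsilon/2)J_\epsilon(x_0,v)$. Theorem 1 and $(1+\epsilon/4)(1+\epsilon/2)\le1+\epsilon$ finish the proof. ∎

**Theorem 3 (Stability and Finite-Time Convergence).** *Let the schedule have defect at most $\delta_0$. For a constant target $v\in\mathcal V_\epsilon$, the equilibrium $(x,e)=(\bar x_v,0)$ is asymptotically stable. If $x_0\in\mathcal D(v_0^\star)$ and the targets are eventually equal to $v^\star$, then $v_k=v^\star$ for all large $k$ and $x_k\to\bar x_{v^\star}$.*

*Proof.* For $\hat x_k$ near $\bar x_v$, Lemma 5 applies to $f=\mathcal O(\hat x_k-\bar x_v)$. By linearity, $V_k\le c|\hat x_k-\bar x_v|^2$ with $c$ independent of $k$. Recursive feasibility and (14)–(16) do not use $e_0=0$. They bound all later values of $|e|$ and $|y-\bar y_v|$ by a constant times the initial deviation. This proves stability, and attractivity follows as in Theorem 1.

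Once the targets have become constant, $v^\star$ remains feasible after it is accepted. If it were never accepted, $v_k$ would eventually equal some $v\in\mathcal V_\epsilon$, and $\hat x_k\to\bar x_v\in(1-\epsilon)\mathcal C$. The set $\mathcal C$ is convex, and the LQR shows that $0\in\mathrm{Int}\,\mathcal C$. Hence $\hat x_k$ eventually lies in $(1-3\epsilon/4)\mathcal C$. There Lemma 5 makes $v^\star$ feasible, a contradiction. ∎

### D. Complexity

We can now state the main result.

**Theorem 4 (Horizon-Free Complexity).** *There is an absolute constant $c$ with the following property. For every plant satisfying Assumptions 1–2, every $\epsilon\in(0,1)$ and every integer $\gamma\ge1$, the SG with the adapted schedule and $\delta=\delta_0^2$ meets all the control objectives, and (10) has at most*
$$\gamma^2n_c\,(\kappa n_y/\epsilon)^{c(d+1)}$$
*variables and constraints. In particular, $n_c(\kappa n_y/\epsilon)^{2cn}$ suffices for all $A,B,C,D$.*

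*If $d=0$, the geometric schedule, with $N=O(\gamma^2\delta^{-2}\log(\tau_n/\delta))$ stages, achieves safety and asymptotic stability for $\delta=\delta_0$, and all the objectives for $\delta=\delta_0^2$.*

*Proof.* The objectives follow from Lemmas 2–3 and Theorems 1–3. For the adapted schedule, $N=n\gamma^2q^{4d+5}$. A scalar plan has $N(2L-1)^d$ coefficients, and there are at most $NL'^d(n_c+2n_y)$ inequalities. Both $2L$ and $L'$ are at most $q^3$, and $n<n_y<n_c$. The size is therefore $O(\gamma^2n\,n_c\,q^{7d+5})$. Finally, $q$ is at most a fixed power of $\kappa n_y/\epsilon\ge2$. The uniform bound follows from $\gamma=1$ and $d+1\le2n$. ∎

The next theorem shows that lightly damped poles are a real obstruction. It applies to any scheme whose feasible set is described by linear constraints, whatever its horizon or parameterization.

**Theorem 5 (Lower Bound).** *There is $c'>0$ such that, for infinitely many $n$, some plant satisfying Assumptions 1–2, with $n_y=n+2$ and $\mathcal Y$ the unit cube, has the following property. Every polyhedron whose projection $\mathcal D$ satisfies $\frac34\mathcal C\subseteq\mathcal D\subseteq\mathcal C$ needs at least $2^{n^{c'}}$ inequalities.*

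*Proof.* The proof is given in Appendix B. ∎

## VI. Examples

### A. Double Integrator

The comparison in [1, Sec. VI-A] uses
$$A=\begin{bmatrix}1&t_s\\0&1\end{bmatrix},\qquad B=\begin{bmatrix}0\\t_s\end{bmatrix},\qquad t_s=0.1,$$
with bounds $20$, $1$ and $0.25$ on position, velocity and input. It reports that ungoverned MPC needs a horizon of 236 to move from rest at $-17$ to rest at $4$.

Take $\epsilon=1/4$, no harmonics, and seven stages of length $h_j=4/t_s$. In (11), the choice
$$\sigma=0,\qquad\mu=(7/32,0,0,0,0,0,-7/32)$$
gives velocity $7/8$ in stages 1 to 6 and a total displacement of $21$. It is therefore feasible in (10). By Theorem 1, seven stages give a safe and convergent closed loop for every $t_s\le4$. The horizon of the standard formulation grows like $1/t_s$.

### B. Chains of Integrators

Consider $x_i^+=x_i+t_sx_{i+1}$ for $i\le n$, where $x_{n+1}=u$. Impose arbitrary symmetric bounds on all states and on the input, scaled to the unit cube, and let $Q=I$. We claim that $\gamma=n$ gives $d=0$.

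By the LQR return difference identity, each nonzero closed-loop pole satisfies $\sum_{i=0}^np_i\zeta^i=0$ with coefficients $p_i>0$, where
$$\zeta=(\lambda-1)(\lambda^{-1}-1)=-w^2,\qquad w=\lambda^{-1/2}-\lambda^{1/2}.$$
Such a polynomial has no root with $|\arg\zeta|<\pi/n$: it is positive on $[0,\infty)$ and has nonzero imaginary part on the rest of that sector. Hence $|\mathrm{Re}\,w|\ge|w|\sin(\pi/2n)\ge|w|/n$. Since $|w|=|1-\lambda|/|\lambda|^{1/2}$ and $|\mathrm{Re}\,w|\le(1-|\lambda|)/|\lambda|^{1/2}$, (4) follows.

By Theorem 4, a QP of size polynomial in $n/\epsilon$ meets all the objectives, for every sampling period and every choice of bounds.

## VII. Conclusions

We have shown that a nearly maximal ROA and nearly optimal infinite-horizon performance are attainable with a QP whose size is independent of the time scales of the plant. For well-conditioned constraints and costs, the only source of superpolynomial size is the number of lightly damped closed-loop frequencies, and it cannot be eliminated.

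The constants and exponents in Theorem 4 are far too large to serve as tuning rules. In practice the schedule can be chosen freely, because safety does not depend on it. The bounds count variables and constraints and do not address numerical conditioning. Sharp exponents, disturbances and nonlinear dynamics remain open.

## Appendix

### A. Proof of Lemma 1

(a) Contractivity gives $F^*F+H^*H\preceq I$ and $FF^*+JJ^*\preceq I$. By telescoping and taking traces, the squared Frobenius norms of $HF^k$ sum to at most $n'$, and so do those of $F^kJ$. Write $HF^{2k}J=(HF^k)(F^kJ)$ and $HF^{2k+1}J=(HF^{k+1})(F^kJ)$. By Cauchy–Schwarz, each family contributes at most $n'$. Finally, $|G_0|\le1$.

(b) Append the columns of $(I-FF^*-JJ^*)^{1/2}$ to $J$, so that $[F\ J]$ has orthonormal rows. Let $F',J'$ be the blocks belonging to the states with indices greater than $i$. Let $F_i'$ be the part of row $i$ of $F$ to the right of the diagonal, and let $J_i$ be row $i$ of $J$. By back substitution, row $i$ of $(I-zF)^{-1}J$ is
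$$\big(J_i+zF_i'(I-zF')^{-1}J'\big)/(1-\lambda z).$$
The row $[F_i'\ J_i]$ has norm $c$. By triangularity it is orthogonal to the rows of $[F'\ J']$, which are orthonormal. Hence $\left[\begin{smallmatrix}F'&J'\\F_i'/c&J_i/c\end{smallmatrix}\right]$ has orthonormal rows. Deleting the appended columns gives a contractive realization of $b_i$. For $a_i$, transpose and reverse the order of the states. ∎

### B. Proof of Theorem 5

We use a result of Kothari, Meka and Raghavendra [21]. For some $c''>0$, no linear programming relaxation of Max-Cut on $m$ vertices with size less than $2^{m^{c''}}$ has integrality gap less than $3/2$. Here a relaxation is a sequence of polytopes indexed by $m$, with auxiliary variables allowed, and size counts inequalities.

For edge weights $w=(w_{ab})_{a<b}\ge0$, let $\mathrm{mc}(w)$ be the maximum weight of a cut. Choose $\phi_1,\dots,\phi_m$ that, together with $\pi$, are rationally independent. Let $B=0$, with a scalar input. Let $A$ be $\rho<1$ times a block diagonal matrix consisting of a $1$ and the plane rotations by $\phi_a\pm\phi_b$. Then $n=1+2m(m-1)$. By the product formula for cosines, there are a row vector $\ell$ and a linear map $x(w)$ with
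$$\ell A^kx(w)=\rho^k\sum_{a<b}w_{ab}\,\frac{1-\cos k\phi_a\cos k\phi_b}2 .$$

The sum is multilinear in the cosines, so it lies in $[0,\mathrm{mc}(w)]$. By Kronecker's theorem, the vectors $(\cos k\phi_a)_a$ come arbitrarily close to each of the finitely many sign vectors. For $\rho$ close enough to one, it follows that $\sup_k\ell A^kx(w)\ge0.9\,\mathrm{mc}(w)$ for all $w\ge0$.

Since $\mathrm{mc}(w)\ge\frac12\sum w_{ab}$, there is $\nu>0$ with $\nu|x(w)|\le\mathrm{mc}(w)$ for all $w\ge0$. Take $y=(\ell x,\nu x,u)$. Then Assumption 1 holds, and for $w\ge0$,
$$\mathrm{mc}(w)\le1\ \Longrightarrow\ x(w)\in\mathcal C\ \Longrightarrow\ \mathrm{mc}(w)\le10/9 .$$

Suppose $\frac34\mathcal C\subseteq\mathcal D\subseteq\mathcal C$, and $\mathcal D$ is the projection of a polyhedron with $s$ inequalities. Define
$$\mathcal R=\Big\{z\in[0,1]^{\binom m2}\ \Big|\ w^Tz\le\tfrac{10}9\text{ for all }w\ge0\text{ with }x(w)\in\mathcal D\Big\}.$$
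By linear programming duality, $\mathcal R$ is the projection of a polyhedron with $s+O(m^2)$ inequalities. It contains every cut vector. If $\mathrm{mc}(w)=3/4$, then $x(w)\in\mathcal D$. By homogeneity,
$$\max_{z\in\mathcal R}w^Tz\le\tfrac{40}{27}\mathrm{mc}(w)\qquad\text{for all }w\ge0 .$$
Since $40/27<3/2$, we have $s+O(m^2)\ge2^{m^{c''}}$ for infinitely many $m$. As $n\le2m^2$, the theorem follows. ∎
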